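\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LC}{\mathfrak{LC}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TT}{\T_{\Theta\smash{\widehat\Theta}}}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Optimal topologies of continuity]{Optimal topologies of continuity for\\ Carath\'eodory delay differential equations}
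\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions on a topology of the space of Lipschitz Carath\'eodory functions for the equations $\dot x=f(t,x(t),x(t-1))$ to generate a continuous skew-product semiflow. No uniform bound on the vector fields or on their Lipschitz constants is assumed. For the phase space $W^{1,p}$, $1\le p<\infty$, there is a coarsest locally solid topology with this property, namely $L^p$ convergence uniformly along bounded sets of $W^{1,p}$ curves. For continuous initial data we identify a minimal vector topology. In neither case is there a coarsest one among all vector topologies. We also determine which of the strong topologies defined by moduli of continuity work on the whole space for $W^{1,p}$, and we remove the hypothesis on the Lipschitz constants from the theorem of Longo, Novo and Obaya for $W^{1,1}$.
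\end{abstract}
\maketitle

\section{Introduction}\label{secintro}
\noindent In this paper we ask how weak a topology on the vector fields can be if the solutions of
\begin{equation}\label{eq:dde}
\dot x=f\big(t,x(t),x(t-1)\big)
\end{equation}
are to depend continuously on $f$ and on the initial data. Here $f$ belongs to the space $\LC_p$ of Lipschitz Carath\'eodory functions. The phase space is either $\CC=C([-1,0],\R^N)$ or the Sobolev space $\CC^{1,p}=W^{1,p}([-1,0],\R^N)$. The question matters in non-autonomous dynamics because a weaker topology gives more convergent sequences of time translations, and so more limiting equations, while the skew-product semiflow has to remain continuous.
\par\smallskip
For equations without delay, the subject goes back to Kurzweil~\cite{Ku}, Miller and Sell~\cite{MS} and Heunis~\cite{He}, among others, and it was developed further by Longo, Novo and Obaya~\cite{LNO1,LNO2}. The search for best possible results is due to Artstein~\cite{A1,A2,A3,A4}. He obtained necessary and sufficient conditions for integral and operator equations, a smallest topology on classes satisfying a Lipschitz condition, and criteria for the $C^0$, $W^{1,1}$ and $W^{1,\infty}$ convergence of solutions of ordinary equations under integral Lipschitz conditions. We borrow from his work the idea of testing a topology by adding forcing terms.
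\par\smallskip
The closest work is that of Longo, Novo and Obaya~\cite{LNO3}, which gives sufficient conditions for \eqref{eq:dde}. Its only result free of uniform hypotheses concerns the phase space $\CC$ and the classical topology $\T_B$. On $\CC^{1,p}$ with $p>1$, it assumes $L^1_{loc}$-equicontinuous $m$-bounds or $L^p_{loc}$-bounded $l$-bounds, that is, a uniform control of the size or of the Lipschitz constants of the fields \cite[Theorems 4.3 and 4.5]{LNO3}. On $\CC^{1,1}$, a uniform control of the Lipschitz constants in the delayed variable is always assumed \cite[Theorems 4.6 and 4.8]{LNO3}. The same authors later dispensed with the $l$-bounds on $\CC$ for monotone equations~\cite{LNO4}. Recent work treats generalized ordinary equations with equicontinuous $m$-bounds and bounded $l$-bounds~\cite{LNOS}, and linear delay equations with measure-valued coefficients~\cite{Kr}.
\par\smallskip
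The paper is organized as follows. Section~\ref{sectopo} introduces three metrizable topologies, $\T_{WW}$, $\T_{WB}$ and $\sigma_B$, each strictly weaker than $\T_B$. Section~\ref{seccont} proves Lipschitz estimates for the solutions in terms of their seminorms, on the whole of $\LC_p$. This part is elementary, and the main work lies in the converse statements.
\par\smallskip
Section~\ref{secC} treats the phase space $\CC$. Consider the vector topologies for which the time translations form a continuous flow and forcing terms with small primitives are small. Such a topology makes the semiflow continuous if and only if it is finer than $\sigma_B$ (Theorem~\ref{thm:C}). It follows that $\sigma_B$ is a minimal topology of continuity, and that there is no coarsest one.
\par\smallskip
Section~\ref{secSob} treats $\CC^{1,p}$ for every $1\le p<\infty$. Our main result, Theorem~\ref{thm:main}, states that $\T_{WW}$ is the coarsest locally solid topology of continuity. The locally solid topologies include all the strong topologies of \cite{LNO3}, and Theorem~\ref{thm:nocoarsest} shows that this restriction cannot be omitted. For the topologies $\TT$ of \cite{LNO3} we obtain two further results. They work on the whole of $\LC_p$ exactly when the moduli of continuity reach the H\"older exponent $1-1/p$ (Theorem~\ref{thm:holder}). For $p=1$, a suitable one works on each set with $L^1_{loc}$-equicontinuous $m$-bounds, with no assumption on the $l$-bounds (Theorem~\ref{thm:p1}). The latter result uses a weighted form of the Lipschitz truncation of Liu~\cite{Liu} and Acerbi and Fusco~\cite{AF}.

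\section{Spaces and topologies}\label{sectopo}
\noindent Fix a real number $1\le p<\infty$. We write $B_r$ for the closed ball of $\R^N$ with center $0$ and radius $r$, and $\ee$ for the first coordinate vector. For a compact interval $I$, let $\CC(I)=C(I,\R^N)$. Let $\CC^{1,p}(I)$ be the space of absolutely continuous $x\colon I\to\R^N$ with $\dot x\in L^p$, normed by $\|x\|_\infty+\|\dot x\|_{L^p}$. The interval is omitted when it is $[-1,0]$. For $b\in L^1(I,\R^N)$ we set
\[
\|b\|_{*,I}=\max_{[s,t]\subset I}\Big|\int_s^tb(r)\,dr\Big|.
\]

The space $\LC_p$ consists of the Borel functions $f\colon\R\times\R^{2N}\to\R^N$ for which, for each $j\in\N$, the following two functions are in $L^p_{loc}$:
\begin{itemize}[leftmargin=20pt]
\item the \emph{$m$-bound} $m^j_f(t)=\sup\{|f(t,x,u)|: x,u\in B_j\}$;
\item the \emph{$l$-bound} $l_f^j(t)$, which is the Lipschitz constant of $f(t,\cdot)$ on $B_j\times B_j$ for the norm $\max\{|x|,|u|\}$.
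\end{itemize}
Functions which agree almost everywhere are identified. The use of $B_j\times B_j$ in place of the Euclidean balls of \cite{LNO3} does not change any of the topologies below. We write $f_s(t,x,u)=f(t+s,x,u)$. For a pair of curves $\zeta=(x,u)$ we write
\[
f[\zeta](t)=f[x,u](t)=f\big(t,x(t),u(t)\big).
\]
A function $b\in L^p(I,\R^N)$, extended by zero, is regarded as an element of $\LC_p$ and is called a \emph{forcing term}.

\begin{defn}[Topologies $\T_B$, $\T_{WB}$, $\T_{WW}$ and $\sigma_B$]
For a compact interval $I$ and $j\in\N$, let
\[
\W^I_j=\{x\in\CC^{1,p}(I): \|x\|_\infty\le j,\ \|\dot x\|_{L^p}\le j\}.
\]
The topologies $\T_B$, $\T_{WB}$, $\T_{WW}$ and $\sigma_B$ on $\LC_p$ are generated, respectively, by the seminorms
\begin{align*}
P^{B}_{I,j}(f)&=\sup\{\|f[x,u]\|_{L^p(I)}: x,u\in C(I,B_j)\},\\
P^{WB}_{I,j}(f)&=\sup\{\|f[x,u]\|_{L^p(I)}: x\in\W^I_j,\ u\in C(I,B_j)\},\\
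P^{WW}_{I,j}(f)&=\sup\{\|f[x,u]\|_{L^p(I)}: x,u\in\W^I_j\},\\
Q_{I,j}(f)&=\sup\{\|f[x,u]\|_{*,I}: x,u\in C(I,B_j)\}.
\end{align*}
\end{defn}
These seminorms increase with $I$ and $j$, so the four topologies are metrizable. The next definition comes from \cite[Definitions 2.8 and 2.10, Lemma 2.12]{LNO3}.

\begin{defn}[Topologies $\TT$]
A \emph{suitable set of moduli of continuity} is a family $\Theta=\{\theta^I_j\}$ of continuous non-decreasing functions on $[0,\infty)$ which vanish at $0$. It is indexed by $j\in\N$ and by the compact intervals $I$ with rational endpoints, and is non-decreasing in both indices. Given two such sets $\Theta$ and $\widehat\Theta$, let $\K^I_j$ and $\widehat\K^I_j$ consist of the functions in $C(I,B_j)$ with modulus of continuity $\theta^I_j$ and $\hat\theta^I_j$, respectively. The topology $\TT$ is generated by the seminorms
\[
P^{\Theta\widehat\Theta}_{I,j}(f)=\sup\{\|f[x,u]\|_{L^p(I)}: x\in\K^I_j,\ u\in\widehat\K^I_j\}.
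\]
\end{defn}

We now describe the classes in which optimality will be proved. As usual, $\tau\ge\tau'$ means that $\tau$ is finer than $\tau'$.

\begin{defn}
A vector topology $\tau$ on $\LC_p$ is
\begin{itemize}[leftmargin=25pt]
\item[(i)] \emph{invariant} if the map $(s,f)\mapsto f_s$ is continuous on $\R\times\LC_p$;
\item[(ii)] \emph{strong}, or locally solid, if $0$ has a base of solid neighborhoods, where $V$ is \emph{solid} if $h\in V$, $g\in\LC_p$ and $|g|\le|h|$ imply $g\in V$;
\item[(iii)] \emph{weak on forcing terms} if, for each compact interval $I$, the inclusion of $(L^p(I,\R^N),\|\cdot\|_{*,I})$ into $(\LC_p,\tau)$ is continuous.
\end{itemize}
\end{defn}
Neither metrizability nor local convexity is required. Clearly $\T_B$, $\T_{WB}$, $\T_{WW}$ and $\TT$ are strong, and every vector topology $\tau\le\sigma_B$ is weak on forcing terms.

\begin{prop}\label{prop:inv}
The topologies $\T_B$, $\T_{WB}$, $\T_{WW}$, $\sigma_B$ and $\TT$ are invariant.
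\end{prop}
\begin{proof}
Let $P_{I,j}$ denote any of the five families of seminorms. Translating the test curves and extending them by constants gives $P_{I,j}(h_s)\le P_{J,j}(h)$ whenever $I\cup(I+s)\subset J$. Hence, for bounded $s$ and a large fixed $J$,
\[
P_{I,j}(g_s-f_t)\le P_{J,j}(g-f)+C_I\,\|m^j_{f_s-f_t}\|_{L^p(I)}.
\]
The last term tends to $0$ as $s\to t$. Indeed, $r\mapsto f(r,\cdot)$ belongs to the Bochner space $L^p_{loc}(\R,C(B_j\times B_j,\R^N))$, in which translations are continuous.
\end{proof}

Several examples will use the function $\chi(r)=\max\{1-r,0\}$ and the following estimate. If $y$ is affine on a compact interval $H$ with speed $v>0$ and $z\in\CC(H)$, then
\begin{equation}\label{eq:tube}
\meas\{t\in H:|z(t)-y(t)|\le\delta\}\le(\osc_Hz+2\delta)/v,
\end{equation}
because the right-hand side bounds the diameter of this set. We denote by $\omega_n$ the sawtooth curve on $[0,1]$ which is affine on each interval $[k/n,(k+1)/n]$ and takes the values $0$ and $\ee$ alternately at the endpoints.

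\begin{prop}\label{prop:order}
One has $\T_{WW}<\T_{WB}<\T_B$ and $\sigma_B<\T_B$. The topologies $\sigma_B$ and $\T_{WB}$ are not comparable.
\end{prop}
\begin{proof}
The non-strict relations are clear. Let
\[
h_n(t,x,u)=\one_{[0,1]}(t)\,\chi(n|x-\omega_n(t)|)\,\ee.
\]
Summing \eqref{eq:tube} over the $n$ pieces of $\omega_n$ gives $\|h_n[x,u]\|^p_{L^p}\le(\|\dot x\|_{L^1}+2)/n$. Thus $h_n\to0$ in $\T_{WB}$, while $Q_{[0,1],1}(h_n)\ge1$. Exchanging $x$ and $u$ gives a sequence which tends to $0$ in $\T_{WW}$ but not in $\T_{WB}$. Finally, $\sin(nt)\,\ee$ tends to $0$ in $\sigma_B$ but not in $\T_{WW}$.
\end{proof}

\section{Continuous dependence of the solutions}\label{seccont}
\noindent For $f\in\LC_p$ and $\phi\in\CC$, equation \eqref{eq:dde} has a unique maximal solution $x(\cdot,f,\phi)$ which equals $\phi$ on $[-1,0]$. It is defined on an interval $[-1,T_{f,\phi})$, and it is unbounded if $T_{f,\phi}<\infty$; see \cite[Theorem 3.3]{LNO3}. We write $x_t(s,f,\phi)=x(t+s,f,\phi)$ for $s\in[-1,0]$.

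\begin{defn}
Let $X$ be $\CC$ or $\CC^{1,p}$. An invariant vector topology on $\LC_p$ is a \emph{topology of continuity for $X$} if the skew-product semiflow
\[
\Pi(t,f,\phi)=\big(f_t,\,x_t(\cdot,f,\phi)\big),\qquad 0\le t<T_{f,\phi},
\]
has an open domain in $[0,\infty)\times\LC_p\times X$ and is continuous into $\LC_p\times X$.
\end{defn}
Since $t\mapsto x_t(\cdot,f,\phi)\in X$ is continuous, an equivalent requirement is that, for every $T>0$, the map $(f,\phi)\mapsto x(\cdot,f,\phi)\in X([-1,T])$ have an open domain and be continuous. In that case $\Pi$ restricts to a continuous local semiflow over the hull of any $f\in\LC_p$, that is, over the closure of $\{f_t:t\in\R\}$.

\begin{lem}\label{lem:stop}
Let $Y$ be $\CC$ or $\CC^{1,p}$. Fix $f\in\LC_p$, $\phi\in\CC$ and $0<T<T_{f,\phi}$, and put $x=x(\cdot,f,\phi)$. There is $C\ge1$ with the following property. Let $g\in\LC_p$ and $\psi\in\CC$ with $\|\psi-\phi\|_\infty<1$, and put $y=x(\cdot,g,\psi)$. Let $S$ be the largest $t\in[0,T]$ such that $t<T_{g,\psi}$ and $\|y-x\|_{Y([0,t])}\le1$. Then the residual $R=(g-f)[y,y(\cdot-1)]$ satisfies
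\begin{equation}\label{eq:stop}
\|y-x\|_{Y([0,S])}\le C\big(\|\psi-\phi\|_\infty+\|R\|\big),
\end{equation}
where $\|R\|=\|R\|_{*,[0,S]}$ if $Y=\CC$, and $\|R\|=\|R\|_{L^p(0,S)}$ if $Y=\CC^{1,p}$. If the right-hand side is less than $1$, then $S=T$.
\end{lem}
\begin{proof}
A bounded solution can be continued, and $\|y-x\|_{Y([0,t])}$ is continuous in $t$. So $S$ exists, and this norm equals $1$ at $t=S$ unless $S=T$. Take $j\ge\max_{[-1,T]}|x|+1$ and put $d(t)=\max_{[-1,t]}|y-x|$. For $0\le t\le S$,
\[
d(t)\le\|\psi-\phi\|_\infty+\|R\|_{*,[0,S]}+\int_0^tl^j_f(s)\,d(s)\,ds .
\]
Gronwall's inequality gives \eqref{eq:stop} for $Y=\CC$. For $Y=\CC^{1,p}$, use in addition H\"older's inequality and the bound $|\dot y-\dot x|\le l^j_f\,d(S)+|R|$.
\end{proof}
We call $t\mapsto y(\min\{t,S\})$ the \emph{stopped solution}.

\begin{thm}\label{thm:suff}
Let $f\in\LC_p$, $\phi\in\CC$ and $I=[0,T]$ with $0<T<T_{f,\phi}$. There are $j\in\N$ and $C\ge1$ such that, for $g\in\LC_p$ and $\psi\in\CC$, the difference $\Delta=x(\cdot,g,\psi)-x(\cdot,f,\phi)$ satisfies
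\begin{itemize}[leftmargin=25pt]\setlength\itemsep{0.3em}
\item[\rm(i)] $\|\Delta\|_{\CC(I)}\le C\big(\|\psi-\phi\|_\infty+Q_{I,j}(g-f)\big)$;
\item[\rm(ii)] $\|\Delta\|_{\CC^{1,p}(I)}\le C\big(\|\psi-\phi\|_\infty+P^{WB}_{I,j}(g-f)\big)$;
\item[\rm(iii)] $\|\Delta\|_{\CC^{1,p}(I)}\le C\big(\|\psi-\phi\|_{\CC^{1,p}}+P^{WW}_{I,j}(g-f)\big)$, if $\phi,\psi\in\CC^{1,p}$.
\end{itemize}
Each inequality holds whenever its right-hand side is less than $1$, and then $T<T_{g,\psi}$. In particular, $\sigma_B$ and $\T_{WB}$ are topologies of continuity for $\CC$, and $\T_{WW}$ is a topology of continuity for $\CC^{1,p}$.
\end{thm}
\begin{proof}
Apply Lemma~\ref{lem:stop}, with $Y=\CC$ in (i) and $Y=\CC^{1,p}$ in (ii) and (iii). Let $y$ be the stopped solution. For some $j$ depending only on $f$, $\phi$ and $T$, both $y$ and $y(\cdot-1)$ take values in $B_j$ on $I$. For large $j$ we also have $y\in\W^I_j$ in (ii), and $y,\,y(\cdot-1)\in\W^I_j$ in (iii). In each case $\|R\|$ is therefore bounded by the stated seminorm of $g-f$. The last assertion follows from Proposition~\ref{prop:inv}.
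\end{proof}

The converse statements use the following initial data. From now on $K=[0,1/2]$. For $y,u\in\CC(K)$, let $\Phi(y,u)\in\CC$ be equal to $u(\cdot+1)$ on $[-1,-1/2]$, affine on $[-1/2,0]$, and equal to $y(0)$ at $0$. With this initial datum, \eqref{eq:dde} reduces on $K$ to
\[
\dot z=f\big(t,z,u(t)\big),\qquad z(0)=y(0).
\]
The map $\Phi$ is linear and satisfies $\|\Phi(y,u)\|_\infty\le\max\{\|y\|_\infty,\|u\|_\infty\}$. It is also bounded from $\CC(K)\times\CC^{1,p}(K)$ to $\CC^{1,p}$.

\section{Optimal topologies for the phase space $\CC$}\label{secC}
\noindent When the field is a forcing term $b$, the solution is a primitive of $b$. A topology which is weak on forcing terms therefore asks no more of them than the uniform convergence of the solutions requires. This property singles out $\sigma_B$.

\begin{thm}\label{thm:C}
Let $\tau$ be an invariant vector topology on $\LC_p$ which is weak on forcing terms. Then $\tau$ is a topology of continuity for $\CC$ if and only if $\tau\ge\sigma_B$.
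\end{thm}
\begin{proof}
Sufficiency is Theorem~\ref{thm:suff}(i). Assume that $\tau$ is a topology of continuity. For a compact convex set $Z\subset\R^{2N}$, consider the seminorm
\[
Q_{I,Z}(h)=\sup\{\|h[\zeta]\|_{*,I}:\zeta\colon I\to Z\text{ measurable}\}.
\]
Every such $\zeta$ is an almost everywhere limit of smooth curves $\zeta_k$ in $Z$, and then $h[\zeta_k]\to h[\zeta]$ in $L^1(I)$. We first prove that each $(\xi,\eta)\in\R^{2N}$ has a compact convex neighborhood $Z$ for which all the $Q_{I,Z}$ are $\tau$-continuous.
\par\smallskip
\emph{Step 1: choice of the neighborhoods.} Let $\phi_0=\Phi(\xi,\eta)$ and $c=N^{-3/2}/16$. The set $\mathcal B$ of forcing terms on $K$ with $|b|\le1$ is compact for $\|\cdot\|_{*,K}$ by the Ascoli--Arzel\`a theorem, and hence it is $\tau$-compact. The map $(f,\phi)\mapsto x(1/2,f,\phi)$ is continuous on an open set containing the compact set $\mathcal B\times\{\phi_0\}$. Consequently, there are a $\tau$-neighborhood $U$ of $0$ and $r\in(0,c]$ such that
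\begin{equation}\label{eq:unif}
\Big|x(1/2,\,g+b+b',\phi)-\xi-\int_Kb\,\Big|\le c
\end{equation}
whenever $g\in U$, $b\in\mathcal B$, $\|\phi-\phi_0\|_\infty\le r$, and $b'$ is a forcing term on $K$ with $\|b'\|_{*,K}\le5r$.

Put $Z=(\xi+B_r)\times(\eta+B_r)$. Divide $K$ into $M$ intervals $J_i=[i\ell,(i+1)\ell]$, $0\le i<M$, of length $\ell=1/(2M)\le r/4$. After shrinking $U$, we may assume that $z_g=x(\cdot,g,\phi_0)$ satisfies $|z_g-\xi|\le r/(4M)$ on $K$ for all $g\in U$. The curve $(z_g,\eta)$ then lies in $Z$, and
\begin{equation}\label{eq:quiet}
\|g[z_g,\eta]\|_{*,K}=\|\dot z_g\|_{*,K}\le r/(2M).
\end{equation}

\emph{Step 2: no $g\in U$ satisfies $Q_{J_i,Z}(g)>\ell$ for all $i$.} Suppose that some $g\in U$ does. For each $i$, take a curve $\zeta_i$ in $Z$ with $\|g[\zeta_i]\|_{*,J_i}>\ell$. Take also a shortest interval $H_i\subset J_i$ with $|\int_{H_i}g[\zeta_i]|\ge\ell$. Then
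\[
\int_{H_i}g[\zeta_i]=\ell v_i\quad\text{with }|v_i|=1,\qquad \|g[\zeta_i]\|_{*,H_i}=\ell .
\]
There are a signed coordinate vector $v$ and a set $\Lambda$ of at least $M/(2N)$ indices such that $v_i\cdot v\ge N^{-1/2}$ for $i\in\Lambda$. Hence
\[
b=-\sum_{i\in\Lambda}v_i\one_{J_i}\in\mathcal B\qquad\text{satisfies}\qquad\Big|\int_Kb\,\Big|\ge\frac{M\ell}{2N^{3/2}}=4c .
\]
Define $\zeta=\zeta_i$ on $H_i$ for $i\in\Lambda$, and $\zeta=(z_g,\eta)$ on the rest of $K$. The rest consists of at most $2M$ intervals, so by \eqref{eq:quiet} it contributes at most $r$ to $\|g[\zeta]\|_{*,K}$. The function $b+\sum_{i\in\Lambda}\one_{H_i}g[\zeta_i]$ has integral zero over each $J_i$, and integral of norm at most $2\ell$ over each subinterval of $J_i$. Thus $\|g[\zeta]+b\|_{*,K}\le r+4\ell\le2r$.

Choose a smooth curve $(y,u)$ in $Z$ with $\|g[y,u]+b\|_{*,K}\le3r$, and put
\[
b'=\dot y-g[y,u]-b .
\]
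Then $\|b'\|_{*,K}\le5r$ and $\|\Phi(y,u)-\phi_0\|_\infty\le r$. Moreover, $y=x(\cdot,g+b+b',\Phi(y,u))$ on $K$. Now \eqref{eq:unif} gives $4c\le c+|y(1/2)-\xi|\le2c$, a contradiction.
\par\smallskip
\emph{Step 3: continuity of $Q_{I,Z}$.} By invariance, there is a neighborhood $V$ of $0$ such that
\[
g^\lambda=\sum_{i=0}^{M-1}\lambda_i\,h_{-i\ell}\in U\qquad\text{for all }h\in V\text{ and }\lambda\in[-1,1]^M .
\]
Suppose that $a=Q_{J_0,Z}(h)>1/2$ for some $h\in V$. We have $Q_{J_i,Z}(h_{-i\ell})=a$. So the closed set $\{\lambda:Q_{J_i,Z}(g^\lambda)\le\ell\}$ meets each line parallel to the $i$-th axis in a set of diameter at most $2\ell/a$. Its relative measure in $[-1,1]^M$ is thus at most $\ell/a<1/M$. Some $\lambda$ avoids all $M$ of these sets, which contradicts Step 2.

Hence the seminorm $Q_{J_0,Z}$ is bounded on $V$, and so it is continuous. Covering $I$ by finitely many intervals $J_0+s$ bounds $Q_{I,Z}(h)$ by a finite sum of terms $Q_{J_0,Z}(h_s)$. Therefore $Q_{I,Z}$ is continuous too.
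\par\smallskip
\emph{Step 4: continuity of $Q_{I,j}$.} Cover $B_j\times B_j$ by the interiors of finitely many sets $Z_1,\dots,Z_m$ obtained in this way. Choose $n$ so large that, for each $w\in B_j\times B_j$ and $0\le k<n$, the points $kw/n$ and $(k+1)w/n$ lie in a common $Z_i$.

Given a curve $\zeta$ in $B_j\times B_j$, put $\zeta^k=k\zeta/n$. For each $k<n$, partition $I$ into measurable sets $A_i$ such that $\zeta^k$ and $\zeta^{k+1}$ lie in $Z_i$ on $A_i$. Replacing both curves by the center of $Z_i$ outside $A_i$, we see that
\[
\|\one_{A_i}(h[\zeta^{k+1}]-h[\zeta^k])\|_{*,I}\le2Q_{I,Z_i}(h).
\]
Since $\zeta^0=0$ lies in some $Z_i$, we obtain $Q_{I,j}\le(2n+1)\sum_iQ_{I,Z_i}$. Thus $\tau\ge\sigma_B$.
\end{proof}

\begin{cor}\label{cor:C}
No topology of continuity for $\CC$ is strictly coarser than $\sigma_B$. There is no coarsest topology of continuity for $\CC$.
\end{cor}
\begin{proof}
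A topology of continuity $\tau\le\sigma_B$ is weak on forcing terms, so it equals $\sigma_B$. A coarsest topology of continuity would therefore equal $\sigma_B$. It would also be coarser than $\T_{WB}$, contrary to Proposition~\ref{prop:order}.
\end{proof}

\section{Optimal topologies for the Sobolev spaces $\CC^{1,p}$}\label{secSob}
\subsection{The coarsest strong topology}
The first part of the next theorem is our main result. The second part deals with the gain of regularity of solutions with continuous initial data, which is studied in \cite[Propositions 4.4 and 4.7]{LNO3} under uniform hypotheses.

\begin{thm}\label{thm:main}
Let $1\le p<\infty$ and let $\tau$ be an invariant strong topology on $\LC_p$.
\begin{itemize}[leftmargin=25pt]\setlength\itemsep{0.3em}
\item[\rm(i)] $\tau$ is a topology of continuity for $\CC^{1,p}$ if and only if $\tau\ge\T_{WW}$.
\item[\rm(ii)] The map $(f,\phi)\mapsto x_1(\cdot,f,\phi)$, from $\LC_p\times\CC$ to $\CC^{1,p}$, has an open domain and is continuous if and only if $\tau\ge\T_{WB}$.
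\end{itemize}
In particular, $\T_{WW}$ is the coarsest strong topology of continuity for $\CC^{1,p}$.
\end{thm}
\begin{proof}
Sufficiency is given by Theorem~\ref{thm:suff}. For necessity, put $X=\CC^{1,p}$ in (i) and $X=\CC$ in (ii). In both cases the map $(f,\phi)\mapsto x_1(\cdot,f,\phi)\in\CC^{1,p}$ is continuous on an open subset of $\LC_p\times X$.
\par\smallskip
\emph{Step 1: every solid neighborhood $V$ of $0$ contains a ball of $L^p(K,\R^N)$.} Otherwise there are forcing terms $b_n\notin V$ with $\|b_n\|_{L^p}\le4^{-n}$. The function $\beta=\sum_n2^n|b_n|$ is in $L^p(K)$, so $2^{-n}\beta\,\ee\in V$ for large $n$. Since $|b_n|\le2^{-n}\beta$, solidity gives $b_n\in V$, a contradiction.
\par\smallskip
\emph{Step 2: a local bound.} Fix $(\xi,\eta)\in\R^{2N}$. The solution for the field $0$ and the datum $\Phi(\xi,\eta)$ is constant for $t\ge0$. By continuity and Step 1, there are a solid neighborhood $V$ of $0$ and $\delta\in(0,1]$ such that
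\[
\big\|\dot x\big(\cdot,\,h+\dot y,\,\Phi(y,u)\big)\big\|_{L^p(K)}\le1
\]
whenever
\begin{equation}\label{eq:near}
h\in V,\qquad\|y-\xi\|_{\CC^{1,p}(K)}\le\delta,\qquad\|u-\eta\|_{X(K)}\le\delta .
\end{equation}
We claim that \eqref{eq:near} implies
\begin{equation}\label{eq:two}
\|h[y,u]\|_{L^p(K)}\le2 .
\end{equation}
Put $r_k(t)=\sgn\sin(kt)$. Since $r_kh\in V$, the solution $z_k$ of
\[
\dot z_k=\dot y+r_k\,h[z_k,u],\qquad z_k(0)=y(0),
\]
exists on $K$ and satisfies $\|\dot z_k\|_{L^p(K)}\le1$. In particular, all the curves involved lie in a fixed ball $B_j$, and
\[
|z_k(t)-y(t)|\le\|r_k\,h[y,u]\|_{*,K}+\int_0^tl^j_h(s)\,|z_k(s)-y(s)|\,ds .
\]
The first term on the right tends to $0$, because $r_k\to0$ weakly$^*$ in $L^\infty(K)$ and the primitives of $r_kh[y,u]$ are equicontinuous. By Gronwall's inequality, $z_k\to y$ uniformly. As $|r_k|=1$ almost everywhere,
\[
\|h[y,u]\|_{L^p}=\lim_k\|h[z_k,u]\|_{L^p}=\lim_k\|\dot z_k-\dot y\|_{L^p}\le1+\delta,
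\]
which proves \eqref{eq:two}.
\par\smallskip
\emph{Step 3: from small to large curves.} Fix $j\in\N$. By Step 2 and the compactness of $B_j\times B_j$, there are a neighborhood $V$ of $0$ and $\delta>0$ such that \eqref{eq:two} holds for all $h\in V$ and all curves $y,u\colon K\to B_j$ with
\[
\|\dot y\|_{L^p}\le\delta\quad\text{and}\quad
\begin{cases}\|\dot u\|_{L^p}\le\delta&\text{in case (i)},\\ u\text{ continuous},\ \osc_Ku\le\delta&\text{in case (ii)}.\end{cases}
\]
Let $M=\lceil2(j/\delta)^p\rceil$. In case (i), given $y,u\in\W^K_j$, divide $K$ into at most $M$ intervals on each of which $\int(|\dot y|^p+|\dot u|^p)\le\delta^p$. Extend each piece of $(y,u)$ to $K$ by constants and apply \eqref{eq:two}. This gives $P^{WW}_{K,j}(h)^p\le2^pM$ for $h\in V$.

In case (ii), divide $y$ in the same way. Write $B_j$ as a union of compact convex sets $D_1,\dots,D_m$ of diameter at most $\delta$, and let $\pi_i$ be the nearest-point projection onto $D_i$. For every $u\in C(K,B_j)$ we have $|h[y,u]|^p\le\sum_i|h[y,\pi_i\circ u]|^p$. Hence $P^{WB}_{K,j}(h)^p\le2^pMm$ for $h\in V$.

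In both cases the seminorm is bounded on a neighborhood of $0$, and so it is continuous. Any compact interval is covered by finitely many translates of $K$, so invariance gives the continuity of the remaining seminorms.
\end{proof}

\subsection{Continuity with respect to $\TT$}
Theorem~\ref{thm:main} decides which of the topologies $\TT$ work with no hypothesis on the vector fields.

\begin{thm}\label{thm:holder}
The topology $\TT$ on $\LC_p$ is a topology of continuity for $\CC^{1,p}$ if and only if each of $\Theta$ and $\widehat\Theta$ contains a modulus $\theta$ with
\begin{equation}\label{eq:holder}
\liminf_{s\to0^+}\frac{\theta(s)}{s^{1-1/p}}>0 .
\end{equation}
In particular, for $p=1$ no $\TT$ is a topology of continuity on the whole space.
\end{thm}
\begin{proof}
We have to decide when $\TT\ge\T_{WW}$. Assume \eqref{eq:holder} for both sets, and fix $I$ and $j$. There are $J\supset I$, $k\ge j$ and $c,s_0>0$ such that $\theta^J_k(s)$ and $\hat\theta^J_k(s)$ are at least $cs^{1-1/p}$ for $s\le s_0$. Given $x,u\in\W^I_j$, divide $I$ into intervals of length at most $s_0$ on which $\dot x$ and $\dot u$ have $L^p$ norm at most $c$. The number of intervals can be bounded by some $M$ independent of $x$ and $u$. By H\"older's inequality, each piece of $(x,u)$, extended by constants, belongs to $\K^J_k\times\widehat\K^J_k$. Thus $P^{WW}_{I,j}\le M^{1/p}P^{\Theta\widehat\Theta}_{J,k}$.

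Suppose now that no element of $\Theta$ satisfies \eqref{eq:holder}. Choose $s_n\in(0,1)$ with
\[
\theta^{[-n,n]}_n(s_n)\le\delta_n:=s_n^{1-1/p}/n .
\]
The curve $y_n(t)=s_n^{-1/p}\min\{t,s_n\}\,\ee$ belongs to $\W^{[0,1]}_1$. Define
\[
h_n(t,x,u)=s_n^{-1/p}\,\one_{[0,s_n]}(t)\,\chi\big(|x-y_n(t)|/\delta_n\big)\,\ee .
\]
Then $P^{WW}_{[0,1],1}(h_n)\ge1$. On the other hand, \eqref{eq:tube} gives $P^{\Theta\widehat\Theta}_{I,j}(h_n)^p\le3/n$ as soon as $I\subset[-n,n]$ and $j\le n$. Hence $\TT\not\ge\T_{WW}$. If \eqref{eq:holder} fails for $\widehat\Theta$, exchange $x$ and $u$.
\end{proof}

For $p>1$, the single modulus $s^{1-1/p}$ therefore works on all of $\LC_p$. For $p=1$, some restriction on the fields is needed if one wants to use $\TT$. We show that a restriction on the $m$-bounds is enough.

A set $E\subset\LC_1$ has \emph{$L^1_{loc}$-equicontinuous $m$-bounds} if the functions
\begin{equation}\label{eq:theta}
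\theta^I_j(s)=\sup_{t\in I,\,f\in E}\int_t^{t+s}m^j_f(r)\,dr
\end{equation}
all tend to $0$ as $s\to0^+$. They then form a suitable set of moduli of continuity $\Theta$ \cite[Definition 3.1]{LNO3}. The balls of $\CC^{1,1}$ have no common modulus of continuity. However, the initial data can be modified on a set which is small for the measure $(1+m^j_f)\,dt$, as in the next lemma.

\begin{lem}\label{lem:trunc}
Let $u\in\CC^{1,1}([0,1])$ take values in $B_j$. Let $L>0$, and let $\rho\in L^1(0,1)$ with $\rho\ge1$. There is $\tilde u\in C([0,1],B_j)$ such that
\[
|\tilde u(t)-\tilde u(s)|\le\int_s^t\Big(L+\frac\rho2\Big)\quad\text{for }s\le t,\qquad
\int_{\{\tilde u\ne u\}}\rho\le4\int_0^1(|\dot u|-L)^+ .
\]
\end{lem}
\begin{proof}
Put $w=(|\dot u|-L)^+$. Let $A$ be the union of the relatively open intervals $J\subset[0,1]$ for which $\int_J\rho<2\int_Jw$. Each compact subset of $A$ is covered by finitely many such intervals, and these can be chosen so that no point lies in more than two of them. Hence $\int_A\rho\le4\int_0^1w$.

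If $s<t$ lie outside $A$, then $\int_s^tw\le\frac12\int_s^t\rho$, since otherwise a slightly larger open interval would be contained in $A$. So the first inequality holds for $u$ on the closed set $[0,1]\setminus A$, and we put $\tilde u=u$ there. On a component of $A$ with both endpoints outside $A$, interpolate affinely in the variable $\int_0^t(L+\rho/2)$. On the remaining components, extend by constants. If $A=[0,1]$, take $\tilde u=0$.
\end{proof}

\begin{thm}\label{thm:p1}
Let $E\subset\LC_1$ have $L^1_{loc}$-equicontinuous $m$-bounds. Let $\Theta$ be given by \eqref{eq:theta}, and let $\widehat\Theta$ be given by
\[
\hat\theta^I_j(s)=\max\{\theta^I_j(s),\,js\}.
\]
Denote by $\overline E$ the closure of $E$ in $(\LC_1,\TT)$. Suppose that $f_n\to f$ in $(\overline E,\TT)$, that $\phi_n\to\phi$ in $\CC^{1,1}$, and that $0<T<T_{f,\phi}$. Then $T<T_{f_n,\phi_n}$ for large $n$, and
\[
\|x(\cdot,f_n,\phi_n)-x(\cdot,f,\phi)\|_{\CC^{1,1}([-1,T])}\to0 .
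\]
Consequently, if $E$ is invariant under time translations, then $\Pi$ is a continuous local semiflow on $\overline E\times\CC^{1,1}$.
\end{thm}
\begin{proof}
First, \eqref{eq:theta} is unchanged when $E$ is replaced by $\overline E$. Indeed, if $g_n\to g$ in $\TT$, then $g_n(\cdot,\zeta)\to g(\cdot,\zeta)$ in $L^1_{loc}$ for every point $\zeta$. For a compact interval $J$ and a finite set $F\subset B_j\times B_j$, it follows that
\[
\int_J\max_{\zeta\in F}|g(t,\zeta)|\,dt\le\liminf_n\int_Jm^j_{g_n},
\]
and we let $F$ increase to a dense subset.

Apply Lemma~\ref{lem:stop} with $Y=\CC^{1,1}$, $g=f_n$ and $\psi=\phi_n$. Denote the stopping times, the stopped solutions and the residuals by $S_n$, $y_n$ and $R_n$. It suffices to prove that $\|R_n\|_{L^1(0,S_n)}\to0$.

Let $I=[0,T']$ with $T'\ge\max\{T,1\}$ rational, and choose $j$ so that all the $y_n$ take values in $B_j$. Since $|\dot y_n|\le m^j_{f_n}$ for $t>0$, we have $y_n\in\K^I_j$. Likewise, the curve $t\mapsto y_n(\max\{t-1,0\})$ belongs to $\widehat\K^I_j$. Thus the integral of $|R_n|$ over $[0,S_n]\cap[1,\infty)$ is at most $P^{\Theta\widehat\Theta}_{I,j}(f_n-f)$, which tends to $0$.

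On $[0,1]$ the delayed argument is $u_n=\phi_n(\cdot-1)$. Fix $\ep>0$. Since $(\dot u_n)$ converges in $L^1$, there is $L$ such that $\int_0^1(|\dot u_n|-L)^+\le\ep$ for all $n$. Apply Lemma~\ref{lem:trunc} with $\rho=1+m^j_{f_n}$, and extend the resulting $\tilde u_n$ to $I$ by a constant. It has the modulus of continuity
\[
\Big(L+\frac12\Big)s+\frac12\,\theta^I_j(s)\le\max\{(2L+1)s,\ \theta^I_j(s)\}.
\]
Hence $\tilde u_n\in\widehat\K^I_k$ for a fixed integer $k\ge\max\{j,2L+1\}$. The set $A_n=\{t\in[0,1]:\tilde u_n(t)\ne u_n(t)\}$ satisfies $\int_{A_n}(1+m^j_{f_n})\le4\ep$. Therefore
\begin{align*}
\int_0^{\min\{1,S_n\}}|R_n|&\le P^{\Theta\widehat\Theta}_{I,k}(f_n-f)+\int_{A_n}\big(m^j_{f_n}+m^j_f\big)\\
&\le P^{\Theta\widehat\Theta}_{I,k}(f_n-f)+4\ep+\sup_{A\subset[0,1],\ \meas A\le4\ep}\ \int_Am^j_f .
\end{align*}
Let $n\to\infty$ and then $\ep\to0$. The assertion about $\Pi$ follows from Proposition~\ref{prop:inv}.
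\end{proof}

\begin{rmk}
Theorem~\ref{thm:p1} does not extend to the phase space $\CC$ for any choice of $\Theta$ and $\widehat\Theta$, even for uniformly bounded fields. Choose $k_n\in\N$ with $\hat\theta^{[-n,n]}_n(1/k_n)\le n^{-2}$, and put
\[
u_n=\omega_{k_n}/n,\qquad f_n(t,x,u)=\one_{[0,1]}(t)\,\chi\big(n^2|u-u_n(t)|\big)\,\ee .
\]
By \eqref{eq:tube}, $P^{\Theta\widehat\Theta}_{I,j}(f_n)^p\le3/n$ for large $n$, so $f_n\to0$ in $\TT$. The initial data $\phi_n=u_n(\cdot+1)$ tend to $0$ uniformly. Nevertheless, $x(1,f_n,\phi_n)\to\ee$.
\end{rmk}

\subsection{Topologies which are not strong}
We finish by showing that Theorem~\ref{thm:main}(i) fails without solidity. The reason is that a field which is supported in a thin layer, and whose sign oscillates in time, cannot keep a moving solution inside that layer.

\begin{thm}\label{thm:nocoarsest}
For each $1\le p<\infty$, there are topologies of continuity for $\CC^{1,p}$ which are strictly coarser than $\T_{WW}$. There is no coarsest topology of continuity for $\CC^{1,p}$.
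\end{thm}
\begin{proof}
For $n\ge1$ put $a_n=2^{-n}$, $\delta_n=16^{-n}$, $\chi_n(z)=\chi(|z-a_n|/\delta_n)$ and
\[
L_n=[a_n-\delta_n,\,a_n+\delta_n]\subset O_n=(3a_n/4,\,5a_n/4).
\]
The intervals $O_n$ are pairwise disjoint. Fix $k\in\N$ and let $\ell_n=4^{-n}/k$. Let $G_j$ be the space of finite sums
\[
g(t,x,u)=\sum_{n\ge j}c_n(t)\,\chi_n(x\cdot\ee)\,\ee,\qquad c_n\in\operatorname{span}\Big\{\cos\frac{2\pi t}{\ell_n},\ \sin\frac{2\pi t}{\ell_n}\Big\},
\]
with the norm $\|g\|_G=\max_n\|c_n\|_\infty/n$. Define $\tau_k$ by the increasing sequence of seminorms
\[
q_j(h)=\inf_{g\in G_j}\big(P^{WW}_{[-j,j],j}(h-g)+\|g\|_G\big).
\]
We have $\tau_k\le\T_{WW}$, and $q_j(h_s)\le q_{j'}(h)$ for $j'\ge j+|s|$. So $\tau_k$ is invariant, as in Proposition~\ref{prop:inv}. For any $\alpha\in\R$,
\begin{equation}\label{eq:null}
\cos(2\pi k4^nt+\alpha)\,\chi_n(x\cdot\ee)\,\ee\to0\quad\text{in }\tau_k .
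\end{equation}
Testing with the constant curves $a_n\ee$ shows that this sequence does not tend to $0$ in $\T_{WW}$. Steps 1 to 3 prove that $\tau_k$ is a topology of continuity.
\par\smallskip
\emph{Step 1: reduction to a scalar estimate.} Let $f_i\to f$ in $\tau_k$, $\phi_i\to\phi$ in $\CC^{1,p}$, and $0<T<T_{f,\phi}$. Apply Lemma~\ref{lem:stop} with $Y=\CC^{1,p}$, and let $S_i$ and $y_i$ be the stopping times and the stopped solutions. It suffices to show that the residuals tend to $0$ in $L^p$ along a subsequence, since the argument then applies to every subsequence. We may thus assume that
\[
f_i=f+h_i+g_i,\qquad h_i\to0\text{ in }\T_{WW},\qquad g_i\in G_i,\qquad\|g_i\|_G\le1 .
\]
The $y_i$ are bounded in $\CC^{1,p}([-1,T])$. Hence $h_i[y_i,y_i(\cdot-1)]\to0$ in $L^p(0,T)$, and by Helly's theorem we may assume that the $y_i$ converge pointwise. By dominated convergence, $F_i=(f+h_i)[y_i,y_i(\cdot-1)]\cdot\ee$ converges in $L^p(0,T)$ to some $F$.

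On $[0,S_i]$, the function $z=y_i\cdot\ee$ satisfies
\[
\dot z=F_i+w_i,\qquad w_i=\sum_{n\ge i}c_n\,\chi_n(z),\qquad|c_n|\le n,
\]
where the dependence of $z$ and $c_n$ on $i$ is not displayed. We must prove that $\|w_i\|_{L^p(0,S_i)}\to0$. Put $A_i=\{t\in[0,S_i]:z(t)\in\bigcup_{n\ge i}L_n\}$.
\par\smallskip
\emph{Step 2: a bound for $w_i$.} Let $\Gamma$ be the primitive of $\one_{L_n}\chi_n^{p-1}$ which vanishes at $a_n$, so that $|\Gamma|\le\delta_n$. Let $\beta=|c_n|^{p-1}\sgn c_n$. The supremum and the total variation of $\beta$ on $[0,T]$ are at most $Cn^{p-1}/\ell_n$, with $C$ independent of $i$ and $n$. Integration by parts gives
\[
\Big|\int_0^{S_i}\beta\,\frac{d}{dt}\Gamma(z)\,dt\Big|\le3Cn^{p-1}\delta_n/\ell_n .
\]
The integrand vanishes almost everywhere on $\{z\notin L_n\}$. On $\{z\in L_n\}$, Young's inequality shows that it is at least
\[
|w_i|^p-|w_i|^{p-1}|F_i|\ge\big(|w_i|^p-|F_i|^p\big)/p .
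\]
Since $\delta_n/\ell_n=k4^{-n}$, summing over $n\ge i$ yields
\begin{equation}\label{eq:w}
\int_0^{S_i}|w_i|^p\le\int_{A_i}|F_i|^p+o(1).
\end{equation}

\emph{Step 3: the time spent in the layers.} Fix $v>0$. We claim that the following holds for all large $i$ and all $n\ge i$. If $t_1,t_2\in[0,S_i]$ satisfy $t_2-t_1\ge\ell_n$ and $z(t_1),z(t_2)\in L_n$, then
\begin{equation}\label{eq:cost}
\ep:=\int_{t_1}^{t_2}\one_{O_n}(z)\,|F_i-v|\,dt\ge v\ell_n/16 .
\end{equation}
Let $\gamma$ be the primitive of $\one_{O_n\setminus L_n}$ which vanishes on $L_n$. Since $\dot z=F_i$ where $z\in O_n\setminus L_n$, the function
\[
t\mapsto\gamma(z(t))+\int_{t_1}^t\one_{O_n}(z)\,|F_i-v|
\]
is non-decreasing. It runs from $0$ to $\ep$, so $|\gamma(z)|\le\ep$ on $[t_1,t_2]$. Suppose that \eqref{eq:cost} fails. Since $\ell_n/a_n\to0$, for large $n$ the function $z$ then remains in $O_n$, with $|z-a_n|\le\delta_n+\ep$. The interval $[t_1,t_2]$ contains a subinterval of length $\ell_n/4$ on which $c_n\ge0$. On this subinterval $z$ increases by at least $v\ell_n/4-\ep$. Hence
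\[
v\ell_n/4\le2\delta_n+3\ep<2\delta_n+3v\ell_n/16,
\]
which is false for large $n$. This proves the claim.

Let $J\subset[0,S_i]$ be a compact interval. Take the first time in $J$ at which $z\in L_n$, then the first such time at least $\ell_n$ later, and so on. The intervals of length $\ell_n$ starting at these times cover $J\cap\{z\in L_n\}$. Applying \eqref{eq:cost} to consecutive times gives
\[
|v|\meas\big(J\cap\{z\in L_n\}\big)\le|v|\,\ell_n+16\int_J\one_{O_n}(z)\,|F_i-v|\,dt .
\]
By symmetry this also holds for $v<0$. Now let $F_0$ be a step function on $[0,T]$. Summing over $n\ge i$ and over the steps of $F_0$, we obtain
\[
\int_{A_i}|F_0|\le16\|F_i-F_0\|_{L^1}+o(1).
\]
Thus $\limsup_i\int_{A_i}|F|\le17\|F-F_0\|_{L^1}$ for every $F_0$, and so $\one_{A_i}F\to0$ in $L^1$. By dominated convergence the same holds in $L^p$. Now \eqref{eq:w} gives $\|w_i\|_{L^p(0,S_i)}\to0$, as required.
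\par\smallskip
\emph{Step 4: there is no coarsest topology.} Suppose that $\tau$ is a topology of continuity which is coarser than every $\tau_k$. Fix $\ep\in(0,1/4)$. Choose a $1$-periodic trigonometric polynomial $\Psi$ of mean zero with $|\Psi-1|\le\ep$ on $[\ep,1-\ep]$. By \eqref{eq:null},
\[
g_n(t,x,u)=\Psi(4^nt)\,\chi_n(x\cdot\ee)\,\ee\to0\quad\text{in }\tau .
\]
Let $\kappa\colon\R\to[0,1]$ be Lipschitz and $1$-periodic, with $\kappa=1$ on $[-\ep,\ep]$ and $\kappa=0$ on $[2\ep,1-2\ep]$. On $[0,1]$ put
\[
y_n(t)=\big(a_n+\delta_n\kappa(4^nt)\big)\ee,\qquad
b_n(t)=\big(4^n\delta_n\dot\kappa+1-\Psi\cdot(1-\kappa)\big)(4^nt)\,\ee .
\]
Then $y_n$ is the solution for the field $-\ee+g_n+b_n$ with the constant initial datum $y_n(0)$, and $y_n(0)\to0$. The function $|1-\Psi\cdot(1-\kappa)|$ is at most $1$ everywhere, and at most $\ep$ on $[2\ep,1-2\ep]$. Hence $\limsup_n\|b_n\|^p_{L^p}\le5\ep$.

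Since $\tau\le\T_{WW}$, taking first $\ep$ small and then $n$ large places this field in any prescribed $\tau$-neighborhood of $-\ee$. But $y_n(1)\to0$, whereas $x(1,-\ee,0)=-\ee$. This contradicts the continuity of $\Pi$.
\end{proof}

\begin{rmk}
The necessity statements above concern the whole space $\LC_p$. On subsets with additional structure, other topologies may suffice, as Theorem~\ref{thm:p1} and the results of \cite{LNO3,LNO4} show. We do not classify those. Nor do we classify the strong topologies on $\LC_p$ which yield only the uniform convergence of the solutions.
\end{rmk}

\end{document}
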